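\documentclass[a4paper, 12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=2.75cm]{geometry}
\usepackage{amsmath, amsthm, amssymb, tikz}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\let\leq\leqslant
\let\geq\geqslant

\title{A short proof of the structure theorem for\\ Eulerian trails with unique labels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kim, McCarty, and McFarland proved that the Eulerian trails between two given vertices of a group-labeled graph all have the same label exactly when, up to shifting, the labels on each $3$-edge-connected part generate a group of the form $\mathbb{Z}_2^k$. We give a short, self-contained proof which leaves the graph unchanged and only reverses subcircuits of a trail. The proof also yields a faster algorithm for finding two Eulerian trails with different labels.
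\end{abstract}

\section{Introduction}

A group-labeled graph assigns mutually inverse group elements to the two orientations of each edge, and the label of a trail is the product of the elements met along it. Over $\mathbb{Z}_2^k$, this product depends only on the set of edges used, so all Eulerian trails have the same label. Kim, McCarty, and McFarland~\cite{KMM} proved a converse for arbitrary groups. We state it informally here and precisely as Theorem~\ref{thm:full}. Throughout, an \emph{involution} is a group element $g$ with $g^2=1$; we allow $g=1$.

\begin{theorem}[Informal Statement,~\cite{KMM}]
\label{thm:informal}
If a connected group-labeled graph has an Eulerian trail from $a$ to $b$, then these three conditions are equivalent.
\begin{enumerate}
\item All Eulerian trails from $a$ to $b$ have equal labels.
\item After a suitable shifting, the labels on each ``$3$-edge-connected part'' generate a group of the form $\mathbb{Z}_2^k$.
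\item The label of every subcircuit of every Eulerian trail from $a$ to $b$ is an involution.
\end{enumerate}
\end{theorem}

The proof in~\cite{KMM}, which is the only one we know of, has three stages. A splitting-off lemma, proved by uncrossing cuts, removes an edge while keeping the graph $3$-edge-connected. An induction on edges then settles the $3$-edge-connected case; it carries an extra hypothesis about the group generated by certain circuits through each edge. A second induction assembles the parts along small cuts.

We replace these stages with one observation. Draw the visits of an Eulerian trail around a circle, and join two visits by a chord when they are at the same vertex. Each chord marks out a subcircuit, and we give the chord a value by moving the label of that subcircuit to the base point $a$. Under the third condition all values are involutions, and reversing the subcircuit of a chord of value $g$ turns a crossing chord of value $h$ into one of value $gh$. So $gh$ is an involution too, and $g$ and $h$ commute. The same move propagates commutativity along any chain of intersecting chords. Finally, if no chain joins two chords, then the drawing displays a cut of size at most two between them.

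This argument is constructive. Suppose that the labels are words over a finite generating set, and that an oracle decides in time $\phi(n)$ whether a word of length at most $n$ represents the identity. We count the time to write the word, so $\phi(n)\geq n$.

\begin{theorem}
\label{thm:algorithmIntro}
Given vertices $a$ and $b$ of a connected $m$-edge graph whose arcs are labeled by words of length one, we can in time $\mathcal{O}(m^2)\cdot\phi(8m)$ find two Eulerian trails from $a$ to $b$ with different labels, or conclude that there are no two such trails.
\end{theorem}

The bounds in~\cite[Theorem~1.2]{KMM} are $\mathcal{O}(m^2)\cdot\phi(12m)$ for deciding whether the trails exist and $\mathcal{O}(m^4)\cdot\phi(12m)$ for finding them.

\subsection*{Related Work}

Our tools for unlabeled graphs are classical, and we prove both of them below. Reversing a subcircuit is Kotzig's $\kappa$-transformation. Kotzig~\cite{Kotzig} showed that it connects all Euler tours of a $4$-regular graph, and Abrham and Kotzig~\cite{AbrhamKotzig} treated general Eulerian graphs; Lemma~\ref{lem:kotzig} is this theorem for trails with fixed ends. For $4$-regular graphs, the intersection graph of the chords is the interlacement graph of Bouchet~\cite{Bouchet} and of Read and Rosenstiehl~\cite{ReadRosenstiehl}. The relation between its components and $2$-edge-cuts is well known; see~\cite{Traldi}, or~\cite{BurnsMuche} for a version about words. Lemma~\ref{lem:chains} adapts it to arbitrary degrees.

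The rule $h\mapsto gh$ is also familiar over $\mathbb{Z}_2^k$. There it is the row operation which accompanies local complementation (see~\cite[Section~2]{Traldi}), and it underlies the use of labeled Eulerian graphs to describe circle graphs with extra vertices (see~\cite{FullImmersions}). Eleftheriadis, McCarty, McFarland, Protopapas, and Wollan~\cite[Section~2]{FullImmersions} use a related rerouting argument, with ears along a circuit in place of chords, to decompose a graph into circuits labeled outside of a subgroup. The statement of Theorem~\ref{thm:informal}, including the role of subcircuits, is from~\cite{KMM}. Our contribution is Proposition~\ref{prop:commute} and the resulting proof and algorithm.

\subsection*{Outline}

Section~\ref{sec:prelim} contains the definitions and the two lemmas on unlabeled graphs. The main step is Proposition~\ref{prop:commute} in Section~\ref{sec:parts}. We deduce the structure theorem in Section~\ref{sec:general} and the algorithm in Section~\ref{sec:algorithm}.

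\section{Preliminaries}
\label{sec:prelim}

Our terminology mostly follows~\cite{KMM}. Graphs are finite and may have loops and parallel edges. Every edge $e$, even a loop, has two opposite \emph{arcs} $\vec{e}$ and $\vec{e}^{\,-1}$. A \emph{trail} is a walk along arcs which repeats no edge; it may consist of a single vertex. It is \emph{Eulerian} if it uses every edge, and it is a \emph{circuit} if it ends where it starts. Subtrails and subcircuits consist of consecutive arcs, and $T^{-1}$ denotes the trail $T$ traversed backwards.

A \emph{labeling} $\gamma$ maps the arcs to a group so that $\gamma(\vec{e}^{\,-1})=\gamma(\vec{e})^{-1}$. The \emph{label} $\gamma(T)$ of a trail is the product of the labels of its arcs, in order. A \emph{shifting} $\gamma'$ of $\gamma$ is given by a group element $\alpha_v$ for each vertex $v$; it labels an arc $\vec{e}$ from $u$ to $v$ by $\alpha_u\gamma(\vec{e})\alpha_v^{-1}$. Hence
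\begin{equation}
\label{eq:shift}
\gamma'(T)=\alpha_u\,\gamma(T)\,\alpha_v^{-1}\qquad\text{for every trail $T$ from $u$ to $v$.}
\end{equation}

For a vertex set $S$, let $\delta(S)$ be the set of edges between $S$ and its complement. Call two vertices equivalent if no set $S$ with $|\delta(S)|\leq 2$ contains exactly one of them. The equivalence classes are the \emph{cores}. They are the maximal sets of pairwise $3$-edge-connected vertices.

From now on we fix a connected graph $G$ with $m$ edges, a labeling $\gamma$, and vertices $a$ and $b$, possibly equal. \emph{All Eulerian trails are understood to go from $a$ to $b$.}

\subsection*{Reversing subcircuits}

If $PLQ$ is an Eulerian trail and $L$ is a circuit, then \emph{reversing} $L$ gives the Eulerian trail $PL^{-1}Q$. The two trails have the same label if and only if $\gamma(L)$ is an involution.

\begin{lemma}[Kotzig; Abrham and Kotzig]
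\label{lem:kotzig}
Any Eulerian trail $T$ can be turned into any other Eulerian trail $T^*$ by a sequence of reversals.
\end{lemma}
\begin{proof}
Let $P$ be the longest common initial subtrail, and let $\vec{e}$ be the next arc of $T^*$. It is enough to turn $T$ into a trail which starts with $P\vec{e}$. If $T=PQ\vec{e}^{\,-1}R$, then $Q\vec{e}^{\,-1}$ is a circuit, and we reverse it. Otherwise $T=PQ\vec{e}R$, where $Q$ has at least one arc. Consider the first arc of $T^*$ whose edge is in $Q$, and let $w$ be the vertex it leaves. The preceding arc of $T^*$ either is $\vec{e}$ or has its edge in $R$. So both $Q$ and $R$ visit $w$, and therefore $Q\vec{e}R$ has a subcircuit containing $\vec{e}$. Reversing it brings us to the first case.
\end{proof}

\subsection*{Chords}

Let $T$ be an Eulerian trail, and let $v_0,v_1,\ldots,v_m$ be the vertices it visits at \emph{times} $0,1,\ldots,m$. A \emph{chord} of $T$ \emph{at} a vertex $v$ is a pair of times $\{i,j\}$ with $i<j$ and $v_i=v_j=v$. Its \emph{ends} are $i$ and $j$, its \emph{span} is the interval $[i,j]$, and its \emph{subcircuit} is the part of $T$ from time $i$ to time $j$.

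Place the $m+1$ times in order at distinct points of a circle, and draw the chords as straight line segments. Two chords \emph{meet} if they cross or share an end. A \emph{chain} is a sequence of chords in which each one meets the next; it \emph{joins} its first and last chords. Let $f(v)$ be the time of the first visit to $v$. A chord at $v$ is \emph{basic} if $f(v)$ is one of its ends.

\begin{lemma}
\label{lem:chains}
Let $c$ and $d$ be basic chords of an Eulerian trail $T$, at vertices $u$ and $v$ respectively. If $u$ and $v$ are in the same core, then a chain of basic chords joins $c$ and $d$.
\end{lemma}
\begin{proof}
Let $K$ be the set of chords which are joined to $c$ by a chain of basic chords, and suppose that $d\notin K$. Deleting the ends of the chords in $K$ cuts the circle into open intervals. One of these intervals, say $A$, contains an end of $d$.

No basic chord has exactly one end in $A$. Indeed, such a chord would contain one of the two boundary points of $A$ or separate them in the disc. The union of the chords in $K$ is connected and contains both points. So the chord would meet a member of $K$ and belong to $K$ itself, although it has an end in $A$.

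Thus a time $i$ is in $A$ if and only if $f(v_i)$ is. In other words, $T$ is in the set $S=\{w : f(w)\in A\}$ precisely at the times in $A$. These times are cyclically consecutive and $T$ uses every edge, so $|\delta(S)|\leq 2$. But $v\in S$ and $u\notin S$, a contradiction.
\end{proof}

\section{The 3-edge-connected parts}
\label{sec:parts}

We now attach group elements to the chords and show that they commute along chains. By Lemma~\ref{lem:chains}, this handles all of the cores at once.

Given an Eulerian trail $T$, let $p_t$ be the label of its first $t$ arcs, so that the subtrail from time $i$ to time $j$ has label $p_i^{-1}p_j$. The \emph{value} of a chord with ends $i<j$ is
\[
g=p_ip_j^{-1}.
\]
If $L$ is the subcircuit of the chord, then $g=p_i\gamma(L)^{-1}p_i^{-1}$. So $g$ is an involution if and only if $\gamma(L)$ is, and in that case the order of the two ends does not affect the value.

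Suppose that $g$ is an involution, and reverse $L$. The visit at each time $t\in[i,j]$ moves to time $i+j-t$, and the other visits stay in place. The labels $p'_t$ of the initial subtrails of the new trail satisfy
\begin{equation}
\label{eq:reverse}
p'_{i+j-t}=p_i\,(p_t^{-1}p_j)^{-1}=g\,p_t \quad\text{for } t\in[i,j],
\qquad\quad
p'_t=p_t \quad\text{for } t\notin[i,j].
\end{equation}
For the first equation, follow $T$ until time $i$ and then go backwards from time $j$ to time $t$. The second holds because $\gamma(L^{-1})=\gamma(L)$.

\begin{proposition}
\label{prop:commute}
Suppose that the value of every chord of every Eulerian trail is an involution. If $c_0,\ldots,c_r$ is a chain of chords of an Eulerian trail $T$, with values $g_0,\ldots,g_r$, then $g_0$ and $g_r$ commute.
\end{proposition}
\begin{proof}
We use induction on $r$, for all Eulerian trails simultaneously. We may assume that $c_0\neq c_r$. Their spans cannot each contain the other. So, reading the chain backwards if necessary, we may assume that $c_r$ has an end outside of the span $I=[i,j]$ of $c_0$.

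Let $s$ be the largest index such that $c_s$ has an end $x\in I$. Its other end $y$ is outside of $I$. If $s=r$, we have just arranged this. If $s<r$, it holds because $c_s$ meets $c_{s+1}$, and a chord with both ends in $I$ cannot meet a chord with no end in $I$. In particular, $s\geq 1$.

Let $T'$ be obtained from $T$ by reversing the subcircuit of $c_0$; see Figure~\ref{fig:reverse}. Then $c_s'=\{i+j-x,\,y\}$ is a chord of $T'$, and by~\eqref{eq:reverse} its value is
\[
g_0\,p_xp_y^{-1}=g_0g_s.
\]
If $s=r$, then $g_0$, $g_r$, and $g_0g_r$ are all involutions, so $g_0g_r=(g_0g_r)^{-1}=g_rg_0$.

Now let $s<r$. The chords $c_{s+1},\ldots,c_r$ have no end in $I$, so they are chords of $T'$ with unchanged values. Also, $c_s'$ meets $c_{s+1}$, since we only moved one end of $c_s$ within $I$. Thus $c_s,c_{s+1},\ldots,c_r$ is a chain for $T$, and $c_s',c_{s+1},\ldots,c_r$ is a chain for $T'$. By induction, $g_r$ commutes with both $g_s$ and $g_0g_s$. Hence it commutes with $g_0$.
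\end{proof}

\begin{figure}
\centering
\begin{tikzpicture}[lab/.style={fill=white, inner sep=1.2pt, font=\small}]
  \begin{scope}
    \draw[gray] (0,0) circle (1.9);
    \draw[line width=2.2pt] (130:1.9) arc (130:230:1.9);
    \draw[line width=1pt] (130:1.9) -- node[lab] {$g_0$} (230:1.9);
    \draw[line width=1pt, red] (150:1.9) -- node[lab] {$g_1$} (40:1.9);
    \draw[line width=1pt] (75:1.9) -- node[lab, pos=0.55] {$g_2$} (-20:1.9);
    \draw[line width=1pt] (5:1.9) -- node[lab, pos=0.6] {$g_3$} (-80:1.9);
    \node at (130:2.2) {\small $i$};
    \node at (230:2.2) {\small $j$};
    \node at (150:2.2) {\small $x$};
    \node at (40:2.2) {\small $y$};
    \node at (0,-2.4) {$T$};
  \end{scope}
  \draw[-stealth, line width=2pt] (2.7,0) -- node[above] {reverse} (4.7,0);
  \begin{scope}[xshift=7.6cm]
    \draw[gray] (0,0) circle (1.9);
    \draw[line width=2.2pt] (130:1.9) arc (130:230:1.9);
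    \draw[line width=1pt] (130:1.9) -- node[lab, pos=0.4] {$g_0$} (230:1.9);
    \draw[line width=1pt, red] (210:1.9) -- node[lab] {$g_0g_1$} (40:1.9);
    \draw[line width=1pt] (75:1.9) -- node[lab, pos=0.6] {$g_2$} (-20:1.9);
    \draw[line width=1pt] (5:1.9) -- node[lab, pos=0.6] {$g_3$} (-80:1.9);
    \node at (130:2.2) {\small $i$};
    \node at (230:2.2) {\small $j$};
    \node[left] at (210:2.0) {\small $i+j-x$};
    \node at (40:2.2) {\small $y$};
    \node at (0,-2.4) {$T'$};
  \end{scope}
\end{tikzpicture}
\caption{The inductive step with $r=3$ and $s=1$. The span of $c_0$ is drawn in bold.}
\label{fig:reverse}
\end{figure}

\section{The structure theorem}
\label{sec:general}

To state the theorem precisely, we describe the labeled graph carried by a core $X$. An \emph{$X$-segment} of an Eulerian trail $T$ is a subtrail between two consecutive visits to $X$. We write $\langle T,X,\gamma\rangle$ for the group generated by the labels of the $X$-segments of $T$.

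Given an Eulerian trail $C$, form a graph $H$ on $X$ by replacing each $X$-segment of $C$ with a single arc of the same label. This is the labeled graph $(H,\gamma_H)$ obtained from $X$ in~\cite[Section~4]{KMM}, and the group denoted there by $\langle H,\gamma_H\rangle$ is $\langle C,X,\gamma\rangle$. We need one fact about how this group depends on the trail.

\begin{lemma}
\label{lem:invariant}
Let $T=PLQ$ be an Eulerian trail, where $L$ is a circuit whose label is an involution, and let $T'=PL^{-1}Q$. Then $\langle T',X,\gamma\rangle=\langle T,X,\gamma\rangle$ for every core $X$.
\end{lemma}
\begin{proof}
Let $v$ be the vertex where $L$ starts and ends. If $v\in X$, then the $X$-segments inside $L$ are inverted and the others are unchanged. If $L$ avoids $X$, then at most one $X$-segment changes, and it keeps its label because $\gamma(L^{-1})=\gamma(L)$.

In the remaining case, $v\notin X$ and $L$ visits $X$. Choose a set $S\supseteq X$ with $v\notin S$ and $|\delta(S)|\leq 2$. The circuit $L$ uses two edges of $\delta(S)$, so $P$ and $Q$ use none. Since $P$ and $Q$ visit $v$, they avoid $S$. Thus all $X$-segments lie inside $L$, and they are simply inverted.
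\end{proof}

The following is~\cite[Theorem~4.3]{KMM}. The ``moreover'' clause of that theorem says that Condition~\ref{itm:inv} fails whenever the first two conditions do.

\begin{theorem}[Kim, McCarty, and McFarland]
\label{thm:full}
Let $C$ be an Eulerian trail of $G$ from $a$ to $b$. Then these three conditions are equivalent.
\begin{enumerate}
\item\label{itm:same} All Eulerian trails from $a$ to $b$ have equal $\gamma$-labels.
\item\label{itm:shift} Some shifting $\gamma'$ of $\gamma$ has the property that, for each core $X$, there is an integer $k\geq 0$ with $\langle C,X,\gamma'\rangle\cong\mathbb{Z}_2^k$.
\item\label{itm:inv} Every subcircuit $L$ of every Eulerian trail from $a$ to $b$ satisfies $\gamma(L)=\gamma(L^{-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Condition~\ref{itm:same} implies Condition~\ref{itm:inv}, as we see by reversing $L$.

Assume Condition~\ref{itm:inv}, and define $v_i$, $p_i$, and $f$ with respect to $C$. Each element $h_i=p_{f(v_i)}p_i^{-1}$ is either the identity or the value of a basic chord at $v_i$. So by Lemma~\ref{lem:chains} and Proposition~\ref{prop:commute}, for each core $X$ the elements $h_i$ with $v_i\in X$ are pairwise commuting involutions. Let $\gamma'$ be the shifting given by $\alpha_v=p_{f(v)}$. By~\eqref{eq:shift}, an $X$-segment from time $i$ to time $j$ has $\gamma'$-label
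\[
p_{f(v_i)}\,(p_i^{-1}p_j)\,p_{f(v_j)}^{-1}=h_ih_j^{-1}.
\]
Thus $\langle C,X,\gamma'\rangle$ is generated by finitely many commuting involutions, which gives Condition~\ref{itm:shift}.

Finally, assume Condition~\ref{itm:shift}. By~\eqref{eq:shift}, shifting does not affect Condition~\ref{itm:same}, so we may take $\gamma=\gamma'$. Call an Eulerian trail $T$ \emph{good} if $\langle T,X,\gamma\rangle$ consists of involutions for every core $X$; thus $C$ is good. A subcircuit which starts in a core $X$ is a concatenation of $X$-segments, so in a good trail its label is an involution. Reversing it therefore preserves the label of the trail and, by Lemma~\ref{lem:invariant}, gives another good trail. By Lemma~\ref{lem:kotzig}, every Eulerian trail has label $\gamma(C)$.
\end{proof}

The proof did not use that the graph $H$ on a core $X$ is $3$-edge-connected~\cite[Lemma~4.2]{KMM}, but the chords show this as well. If chords at distinct vertices $u$ and $v$ meet, then $C$ passes between $u$ and $v$ three times, so $u$ and $v$ are in the same core. Now split $X$ into two non-empty sets. Every vertex of $X$ has degree at least three, and so has a basic chord. By Lemma~\ref{lem:chains}, some chord at one set meets a chord at the other. Hence at least three $X$-segments run between the two sets.

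\section{The algorithm}
\label{sec:algorithm}

Suppose that one arc of each edge is labeled by a non-empty word and the opposite arc by its formal inverse. Let $\ell\geq m$ be the total length of these words, counting each edge once. The next theorem covers both~\cite[Theorem~5.5]{KMM} and~\cite[Corollary~5.6]{KMM}.

\begin{theorem}
\label{thm:algorithm}
Given an Eulerian trail $C$, we can find one of the following in time $\mathcal{O}(m^2)\cdot\phi(8\ell)$.
\begin{enumerate}
\item A shifting as in Condition~\ref{itm:shift} of Theorem~\ref{thm:full}, given by words $\alpha_v$ of length at most $\ell$.
\item An Eulerian trail with a subcircuit $L$ such that $\gamma(L)\neq\gamma(L^{-1})$.
\end{enumerate}
\end{theorem}
\begin{proof}
The value of a chord of any Eulerian trail is a word of length at most $2\ell$. So in time $\mathcal{O}(\phi(8\ell))$ we can test whether a value is an involution or whether two values commute. If we ever find a value which is not an involution, then we stop with the second outcome.

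The trail $C$ has at most $m$ basic chords, and we build their intersection graph in time $\mathcal{O}(m^2)$. We test that their values are involutions and that any two values in the same component commute. If all tests succeed, then by Lemma~\ref{lem:chains} and the computation in the proof of Theorem~\ref{thm:full}, the words $\alpha_v=p_{f(v)}$ give the first outcome.

Otherwise, a path in the intersection graph gives a chain $c_0,\ldots,c_r$ with $r<m$ whose first and last values do not commute. Orient the chain and find $s$, $T'$, and $c_s'$ as in the proof of Proposition~\ref{prop:commute}. Test that the values of $c_0$, $c_s$, and $c_s'$ are involutions. If they are, then that proof shows that $s<r$ and that $g_r$ fails to commute with $g_s$ or with $g_0g_s$. One more test gives a shorter chain, for the current trail or for $T'$, whose first and last values do not commute. We repeat with that chain. Since the chain cannot shrink forever, we reach the second outcome within $m$ rounds, each of which takes time $\mathcal{O}(\phi(8\ell))$.
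\end{proof}

In linear time we can find an Eulerian trail $C$ or determine that there is none~\cite{Hierholzer}. In the first outcome above all Eulerian trails have the same label, and in the second, reversing $L$ changes the label. So Theorem~\ref{thm:algorithmIntro} follows by taking $\ell=m$.

\end{document}
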